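\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\si{\sigma}
\def\om{\omega}
\def\Si{\Sigma}
\def\su{\subseteq}
\def\sm{\setminus}
\def\res{{\upharpoonright}}
\def\cat{{}^\frown}
\def\poset{{\mathbb P}}
\def\nn{{\mathcal N}}
\def\oo{{\mathcal O}}
\def\jj{{\mathcal J}}
\def\Sym{{\rm Sym}}
\def\dom{{\rm dom}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large A Quasi-Amorphous Borel Set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} Abstract \end{center}
\begin{quote}
We construct a model of ZF with an uncountable set $D\su 2^\om$ all of
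whose subsets are countable or co-countable. Thus ZF does not prove that
every uncountable set of reals splits into two uncountable pieces. The
model satisfies the Boolean prime ideal theorem, has no infinite Dedekind
finite sets, and has the cardinals and cofinalities of the ground model.
The set $D$ is $F_{\si\de}$, which is best possible. We also show that an
infinite $F_{\si\de}$ set can belong to Truss's finiteness class
$\Delta_5$. This answers the two questions raised by Miller in
\emph{A Dedekind finite Borel set}.
\end{quote}

{\small \tableofcontents}

\section{Introduction}

Our base theory is ZF. A choice principle is in force only where it is
named, so a countable union of countable sets may well be uncountable. A
set is countable if it maps one-one into $\om$. A subset of $2^\om$ is
Borel if it lies in the least $\si$-algebra containing the open sets; it
need not have a code.

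Miller \cite{ded} found the level of the Borel hierarchy at which the
perfect set theorem begins to depend on choice. He proved in ZF that every
uncountable $G_{\de\si}$ set has a perfect subset, and he built a model
with an infinite Dedekind finite $F_{\si\de}$ set. He left two questions
open. Can an uncountable Borel set be quasi-amorphous? Can an infinite
Borel set be $\Delta_5$? The answer to both is yes. The first question is
the main subject of this paper.

\begin{define}
\begin{enumerate}
\item For $s\in 2^{<\om}$, $[s]$ is the set of $x\in 2^\om$ extending $s$.
\item $F_\si$ sets are countable unions of closed sets, and $F_{\si\de}$
sets are countable intersections of $F_\si$ sets. Their complements are
the $G_\de$ and the $G_{\de\si}$ sets.
\item $D$ is quasi-amorphous iff $D$ is uncountable and for every $X\su D$
one of $X$ and $D\sm X$ is countable.
\item $D$ is Dedekind finite iff it has no countably infinite subset.
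\item $D$ is $\Delta_5$ iff no function maps $D$ onto $D\cup\{*\}$, where
$*\notin D$.
\item BPI, the Boolean prime ideal theorem, says that every nontrivial
Boolean algebra has an ultrafilter.
\end{enumerate}
\end{define}

We begin with some elementary restrictions.

\begin{theorem}\label{thmzf}
Suppose $D\su 2^\om$ is quasi-amorphous. Then $D$ is a countable union of
countable sets, $D$ is $F_{\si\de}$ but not $G_{\de\si}$, and there is a
nonprincipal ultrafilter on $\om$.
\end{theorem}

So the word ``Borel'' can be dropped from the first question. What it asks
is whether ZF proves that every uncountable set of reals is the union of
two disjoint uncountable sets. Theorem \ref{thmzf} also shows where the
difficulty lies. The splitting statement follows from countable choice,
but it follows equally from the nonexistence of nonprincipal ultrafilters
on $\om$. A counterexample must violate the countable union theorem and at
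the same time define an ultrafilter.

\begin{theorem}\label{thmmain}
Let $M$ be a countable transitive model of ZFC+CH. There are a generic
extension $M[G]$, with the same cardinals and cofinalities as $M$, and a
transitive model $\nn$ of ZF with $M\su\nn\su M[G]$, in which
\begin{enumerate}
\item there is a quasi-amorphous $F_{\si\de}$ set $D\su 2^\om$,
\item BPI holds, and
\item every Dedekind finite set is finite.
\end{enumerate}
\end{theorem}

In the usual way this gives a consistency result relative to ZF alone.

\begin{remark}
A countable union of finite subsets of $2^\om$ is countable. So by Theorem
\ref{thmzf}, every infinite subset of a quasi-amorphous $D\su 2^\om$ has a
countably infinite subset. (Creed and Truss \cite{creed} make this part of
the definition.) It follows that each uncountable subset of $D$ has the
cardinality of $D$. Thus $|D|$ is an immediate successor of $\aleph_0$. It
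is incomparable with $\aleph_1$, because $\om_1$ can be split.
\end{remark}

Creed and Truss \cite{creed} constructed many quasi-amorphous sets, some
of them linearly ordered, by the Fraenkel--Mostowski method. That method
does not produce sets of reals. For sets of reals the nearest earlier work
we know, apart from \cite{ded}, is that of Bilinsky \cite{bil}. Addressing
a question of Sierpi\'nski from 1918, he gave new models with an
uncountable set of reals that has a unique condensation point. For a
subset of $2^\om$ this says that no clopen set splits it into two
uncountable pieces. We must prevent every set from doing so.

Our forcing has compact conditions which are approximately invariant under
finite permutations. The amount of invariance is measured by a norm on
sets of permutations. The norm is chosen so that a large set of
permutations has a large transitive part (Lemma \ref{trans}), and so that
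the forcing preserves a selective ultrafilter. The use of norms comes from
creature forcing (Ros{\l}anowski and Shelah \cite{rs}), and the fusion is
patterned on $E_0$-forcing. Lemma \ref{ramsey} is a relative of the
partition theorems of Di Prisco, Llopis and Todorcevic \cite{dlt} and of
Shelah and Zapletal \cite{sz}; we prove directly the form we need. The
idea of deriving BPI from the preservation of a ground model ultrafilter
is Zapletal's \cite[Proposition 2.7]{zap}. He used it for intersection
models, and we adapt it in Lemma \ref{bpi}.

The second question is much easier. The class $\Delta_5$ is from Truss
\cite{truss}. Miller calls $D\su 2^\om$ density-Dedekind if $D$ is dense
and each of its subsets agrees with a relatively open one except at
finitely many points. He observed that such sets are $\Delta_5$, and that
his forcing destroys the density-Dedekind property. We show that this loss
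is unavoidable, but that $\Delta_5$ can survive it.

\begin{theorem}\label{thmfive}
It is consistent with ZF that there is an infinite $F_{\si\de}$ subset of
$2^\om$ which is $\Delta_5$. On the other hand, ZF proves that no
density-Dedekind set is Borel.
\end{theorem}

We leave open whether a quasi-amorphous set of reals can be projective.

\section{Proof of Theorem \ref{thmzf}}

A finite union of countable sets is countable. So for each $n$ there is
exactly one $s\in 2^n$ with $D\cap[s]$ uncountable, and these strings are
the initial segments of some $x\in 2^\om$. Put
$$C_n=[x\res n]\sm[x\res(n+1)] \quad\mbox{and}\quad D_n=D\cap C_n.$$
Each $D_n$ is countable and $D\sm\{x\}=\bigcup_n D_n$. Moreover
$$D\cup\{x\}=\bigcap_{n<\om}\big(D_n\cup(2^\om\sm C_n)\big),$$
and each term is the union of a countable set and a clopen set. If
$x\notin D$, intersect also with the open set $2^\om\sm\{x\}$. Hence $D$
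is $F_{\si\de}$.

A perfect set splits into two uncountable pieces, so $D$ has no perfect
subset. By Miller \cite[Theorem 1.2]{ded} an uncountable $G_{\de\si}$ set
has one, so $D$ is not $G_{\de\si}$. Finally,
$$\Big\{A\su\om : \bigcup_{n\in A}D_n\mbox{ is uncountable}\Big\}$$
is a nonprincipal ultrafilter.
\qed

\section{Proof of Theorem \ref{thmmain}}

The forcing adds a sequence $(z_i:i<\om)$ of points of $2^{\om_1}$, and
$D$ will be $\{z_i\res\om:i<\om\}$. The model $\nn$ knows the sequence up
to a finite permutation. For each $\be<\om_1$ it also knows exactly the
part of the sequence where $z_i(\be)=1$, so that part of $D$ is countable
in $\nn$. We show that each subset of $D$ in $\nn$, or else its
complement, is contained in one of these parts.

Until Lemma \ref{pres} all constructions take place in $M$.

\begin{define}
$\Gamma$ is the group of permutations of $\om$ that move only finitely
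many points. For finite nonempty $K\su\om$, $\Sym(K)$ is the subgroup
fixing every point outside $K$. The norm of $L\su\Sym(K)$ is
$$\|L\|_K=\frac{|L|}{(|K|-1)!}.$$
$L$ is transitive at $i\in K$ iff for every $j\in K$ some $\ga\in L$ has
$\ga(j)=i$.
\end{define}

Note that $\|L\|_K\leq|K|$. We omit the subscript when $K$ is clear.

\begin{lemma}\label{trans}
Suppose $i\in K$, $L\su\Sym(K)$ and $\|L\|_K\geq r>0$. Then there are $K'$
with $i\in K'\su K$, $\tau\in L$, and $L'\su\Sym(K')$ such that $L'$
contains the identity, $L'\tau\su L$, $\|L'\|_{K'}\geq r$, and $L'$ is
transitive at $i$.
\end{lemma}
\proof
Choose $K'$ of least size such that $i\in K'\su K$ and some coset
$\Sym(K')\tau$ contains at least $r(|K'|-1)!$ elements of $L$. We may take
$\tau\in L$. Let $L'=L\tau^{-1}\cap\Sym(K')$ and
$$B=\{\ga^{-1}(i):\ga\in L'\}.$$
It remains to show that $B=K'$.

Each $\ga\in L'$ maps $K'\sm B$ one-one into $K'\sm\{i\}$, and there are
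$(|K'|-1)!/(|B|-1)!$ such maps. So at least $r(|B|-1)!$ elements of $L'$
have the same restriction to $K'\sm B$. Let $\si$ be one of them and let
$K''=\si(B)$. Then $i\in K''$, and each of these elements $\ga$ satisfies
$\ga\si^{-1}\in\Sym(K'')$. Hence the coset $\Sym(K'')\si\tau$ contains at
least $r(|K''|-1)!$ elements of $L$. By minimality $|B|=|K''|=|K'|$.
\qed

For $\om\leq\al<\om_1$ let $Z_\al=(2^\al)^\om$, with the product topology.
For $z=(z_i:i<\om)\in Z_\al$ and $\be\leq\al$ write $z|\be$ for
$(z_i\res\be:i<\om)$. The group $\Gamma$ acts on $Z_\al$ by
$$(\ga z)_{\ga(i)}=z_i.$$
We write $0$ for a constant zero function on any domain.

\begin{define}
A condition is a nonempty closed set $p\su Z_\al$, for some $\al=\al(p)$,
such that the following hold for every nonempty relatively open $O\su p$
and every finite $a\su\al$.
\begin{enumerate}
\item[(P1)] For all $i\neq j$ some $z\in O$ has
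$z_i\res\om\neq z_j\res\om$.
\item[(P2)] There are $z\in O$ and $i<\om$ with $z_i\res a=0$.
\item[(P3)] For all $i,r<\om$ there are a nonempty relatively open
$O'\su O$, a finite $K\ni i$, and $L\su\Sym(K)$ with $\|L\|\geq r$, such
that $\ga O'\su O$ for all $\ga\in L$, and $z_j\res a=z_i\res a$ for all
$z\in O'$ and $j\in K$.
\end{enumerate}
$\poset$ is the set of conditions, ordered by $q\leq p$ iff
$\al(q)\geq\al(p)$ and $z|\al(p)\in p$ for all $z\in q$.
\end{define}

The whole space $Z_\om$ is the largest condition. To check (P3) for it,
shrink $O$ to a basic clopen set which determines $z_i\res n$ for some
$n\supseteq a$ and mentions only bits below $n$. Let $K$ consist of $i$
and $r$ indices which this set does not mention. Obtain $O'$ by requiring
$z_j\res n=z_i\res n$ for $j\in K$, and take $L=\Sym(K)$.

The following facts are immediate from the definition.
\begin{itemize}
\item For $\ga\in\Gamma$, the map $p\mapsto\ga p$ is an automorphism of
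$\poset$.
\item A nonempty relatively clopen subset of a condition is a condition.
So if $p$ is partitioned into finitely many such sets, a generic filter
containing $p$ contains one of them.
\item A condition $p$ can be extended to any countable $\al>\al(p)$ by
putting $z_i(\be)=0$ for all $i$ and all new $\be$.
\item $|\poset|=\om_1$, by CH.
\end{itemize}

\begin{lemma}\label{step}
Let $p\in\poset$, let $a\su\al(p)$ be finite, let $i<\om$ and
$1\leq r<\om$. There are a condition $q\su p$, a finite $K\ni i$, and
$L\su\Sym(K)$ such that $\|L\|\geq r$, $L$ is transitive at $i$,
$\ga q\su p$ for all $\ga\in L$, and $z_j\res a=z_i\res a$ for all
$z\in q$ and $j\in K$.
\end{lemma}
\proof
Apply (P3) with $O=p$, and shrink $O'$ to be relatively clopen. Lemma
\ref{trans} gives $K'$, $\tau$ and $L'$. Then $q=\tau O'$, $K'$ and $L'$
are as required.
\qed

Next we describe the fusion sequences.

\begin{define}
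A system consists of conditions $p_m$, finite sets $I_m\su\om$ and
$a_m\su\al(p_m)$, and indices $\rho_m$, for $m<\om$, together with sets
$K_{m,i}\ni i$ and $L_{m,i}\su\Sym(K_{m,i})$ for $i\in I_m$, such that:
\begin{enumerate}
\item[(S1)] The $I_m$ increase to $\om$, and the $a_m$ increase to
$\al=\sup_m\al(p_m)$.
\item[(S2)] For $i\in I_m$, $z_i\res a_m$ has the same value $t_{m,i}$ for
all $z\in p_m$. The functions $t_{m,i}\res(a_m\cap\om)$, $i\in I_m$, are
pairwise distinct.
\item[(S3)] The sets $K_{m,i}$, $i\in I_m$, are pairwise disjoint subsets
of $I_{m+1}$. Each $L_{m,i}$ is transitive at $i$ and has norm greater
than $m$. If $j\in K_{m,i}$, then $t_{m+1,j}$ extends $t_{m,i}$.
\item[(S4)] $\si p_{m+1}\leq p_m$ for every $\si\in\Si_m$, where
$\Si_m=\prod_{i\in I_m}L_{m,i}$.
\item[(S5)] $\rho_m\in I_{m+1}\sm\bigcup_{i\in I_m}K_{m,i}$ and
$t_{m+1,\rho_m}\res a_m=0$.
\end{enumerate}
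\end{define}

In (S4), and below, we identify an element of $\Si_m$ with the product of
its components, which commute by (S3). A \emph{word} of length $m$ is an
element $w=(w_0,\dots,w_{m-1})$ of $\prod_{k<m}\Si_k$. Put
$$\bar w=w_0w_1\cdots w_{m-1}\in\Sym(I_m)
\quad\mbox{and}\quad p_w=\bar w p_m.$$
By (S4), $p_u\leq p_w$ whenever $u$ extends $w$.

\begin{lemma}\label{fusion}
Suppose $p$ forces that $\dot f$ is a function from $\om$ into $M$, and
$a\su\al(p)$ is finite. There is a system with $p_0\leq p$ and $a\su a_0$
such that $p_w$ decides $\dot f\res I_m$ for every word $w$ of length $m$
and every $m$.
\end{lemma}
\proof
Let $I_0=\{0\}$ and $a_0=a$. Choose $p_0\leq p$ which decides $\dot f(0)$
and on which $z_0\res a$ is constant. Whenever a condition $p_m$ is
chosen, fix an enumeration of $\al(p_m)$ in type $\om$.

Suppose $p_m$, $I_m=\{i_1,\dots,i_n\}$ and $a_m$ are given. Apply Lemma
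\ref{step} to $i_1,\dots,i_n$ in turn, with $a_m$ and $r=m+1$. This gives
the sets $K_{m,i}$ and $L_{m,i}$, and conditions
$p_m=q_0\supseteq q_1\supseteq\dots\supseteq q_n$ with $\ga q_l\su q_{l-1}$
for $\ga\in L_{m,i_l}$. For $z\in q_n$ and $j\in K_{m,i}$ we have
$z_j\res a_m=t_{m,i}$, so the $K_{m,i}$ are disjoint by (S2). Also
$\si q_n\su p_m$ for all $\si\in\Si_m$. We now strengthen $q_n$ in three
steps.

First use (P2) to pass to a clopen subset on which $z_i\res a_m=0$ for
some fixed $i$. Apply Lemma \ref{step} to this $i$ with
$r>|\bigcup_l K_{m,i_l}|$. The resulting set $K$ has at least $r$
elements, so we obtain $\rho_m\notin\bigcup_l K_{m,i_l}$ and a condition
on which $z_{\rho_m}\res a_m=0$. Let
$$I_{m+1}=\{\rho_m,m+1\}\cup\bigcup_{i\in I_m}K_{m,i}.$$

Second, take the finitely many words $w$ of length $m+1$ in turn. Extend
the current condition $q$ to $q'$ so that $\bar wq'$ decides
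$\dot f\res I_{m+1}$. This is possible because $\bar w$ is an automorphism
and $\bar wq\leq p$.

Third, use (P1) to pass to a clopen subset on which the $z_i$,
$i\in I_{m+1}$, are distinguished by a fixed finite subset of $\om$. Let
$a_{m+1}$ consist of this set, $a_m$, and the first $m+1$ entries of the
enumerations of $\al(p_0),\dots,\al(p_m)$. Let $p_{m+1}$ be a nonempty
clopen subset on which each $z_i\res a_{m+1}$, $i\in I_{m+1}$, is constant.
\qed

Fix a system. Call $\rho$ a root of level $0$ if $\rho\in I_0$, and a root
of level $m+1$ if $\rho\in I_{m+1}\sm\bigcup_iK_{m,i}$. The \emph{family}
of a root $\rho$ of level $m$ is $\bigcup_{k\geq m}T^k$, where
$$T^m=\{\rho\}\quad\mbox{and}\quad T^{k+1}=\bigcup_{i\in T^k}K_{k,i}.$$
By induction on $k$, the sets $T^k$ for the roots of level at most $k$
partition $I_k$. So the families partition $\om$, and each $K_{k,i}$ lies
within one family. Hence every $\bar w$ maps each family onto itself. We
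write $T_n$ for the family of $\rho_n$, which is a root of level $n+1$.

Let $\Si=\prod_m\Si_m$. For $s\in\Si$ there is, by compactness, a point
$\Phi(s)\in Z_\al$ with $\Phi(s)|\al(p_m)\in p_{s\res m}$ for every $m$. It
satisfies
\begin{equation}\label{coord}
\Phi(s)_{\bar w(j)}\res a_m=t_{m,j}
\qquad\mbox{for }w=s\res m\mbox{ and }j\in I_m.
\end{equation}
By (S1) this determines $\Phi(s)$ and shows that $\Phi$ is continuous. If
$s$ and $s'$ first differ at $m$, their words of length $m+1$ give
different permutations of $I_{m+1}$. So $\Phi(s)\neq\Phi(s')$ by
(\ref{coord}) and (S2), and $\Phi$ is a homeomorphism onto its range.

For $z$ in the range of $\Phi$, the reals $z_i\res\om$ are pairwise
distinct by (S2). Also
\begin{equation}\label{zero}
z_j\res a_n=0\qquad\mbox{for all }j\in T_n.
\end{equation}
Indeed, (S5) and (S3) give $t_{k,j}\res a_n=0$ for $j\in T_n\cap I_k$, and
words of length $k$ permute $T_n\cap I_k$.

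\begin{define}
A box of length $m\leq\om$ is a product $F=\prod_{k<m}F_k$, where
$$F_k=\prod_{i\in I_k}F_{k,i}\quad\mbox{and}\quad
\emptyset\neq F_{k,i}\su L_{k,i}.$$
A word of $F$ is a finite initial segment of an element of $F$. A box
extends $F$ iff its first $m$ factors are those of $F$.

$F$ meets the demand $(w,i,r)$ iff for some $k$ with $r\leq k<m$ and
$i\in I_k$ there is a word $u$ of $F$ of length $k$, extending $w$, such
that
$$\|F_{k,\bar u^{-1}(i)}\|\geq r.$$
$F$ is rich iff it has length $\om$ and meets $(w,i,r)$ for every word $w$
of $F$ and all $i,r<\om$.
\end{define}

Here the norm of $F_{k,j}$ is taken with respect to $K_{k,j}$. By (S3) the
box $\Si$ is rich.

\begin{lemma}\label{limit}
Let $F$ be rich.
\begin{enumerate}
\item $\Phi[F]$ is a condition below $p_0$. For every $m$, a generic
filter containing $\Phi[F]$ contains $p_w$ for some word $w$ of $F$ of
length $m$.
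\item Let $Y$ be a union of families which includes infinitely many of the
$T_n$. Obtain $q\su Z_{\al+1}$ from $\Phi[F]$ by setting $z_i(\al)=0$ for
$i\in Y$ and $z_i(\al)=1$ for $i\notin Y$. Then $q$ is a condition below
$\Phi[F]$.
\end{enumerate}
\end{lemma}
\proof
We check that $q$ is a condition. The same argument, with the last
coordinate ignored, applies to $\Phi[F]$. Let $\Psi(s)$ be $\Phi(s)$ with
the new coordinate added. The sets
$$N_w=\{\Psi(s):w\su s\in F\},$$
for $w$ a word of $F$, form a clopen base for the compact set $q$.

(P1) holds at every point of $q$. For (P2), given $a$, choose $n$ with
$T_n\su Y$ and $a\cap\al\su a_n$. By (\ref{zero}), $z_{\rho_n}\res a=0$ for
all $z\in q$.

For (P3), let $N_w\su O$ and let $a$, $i$, $r$ be given. Increase $r$ so
that $a\cap\al\su a_r$. Take $k$ and $u$ witnessing that $F$ meets
$(w,i,r)$, and let $i'=\bar u^{-1}(i)$. Fix $\si\in F_k$ and let $\tau$ be
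its component in $F_{k,i'}$. Put
$$O'=N_{u\cat\si},\qquad K=\bar u(K_{k,i'}),\qquad
L=\{\bar u\ga\tau^{-1}\bar u^{-1}:\ga\in F_{k,i'}\}.$$
Then $i\in K$, $L\su\Sym(K)$, $\|L\|\geq r$, and $K$ lies within one family.

Let $\pi=\bar u\ga\tau^{-1}\bar u^{-1}\in L$ and let $s\in F$ extend
$u\cat\si$. Obtain $s'\in F$ from $s$ by changing the component $\tau$ of
$s_k$ to $\ga$. Then $\pi\,\overline{s\res m}=\overline{s'\res m}$ for all
$m>k$, so $\pi\Phi(s)=\Phi(s')$. Since $\pi$ preserves $Y$, also
$\pi\Psi(s)=\Psi(s')$. Thus $\pi O'\su N_u\su O$.

Since $K=\bar u\si(K_{k,i'})$, (\ref{coord}) and (S3) give
$z_j\res a_k=t_{k,i'}$ for all $z\in O'$ and $j\in K$. The bit $z_j(\al)$
is also the same for all $j\in K$. This proves (P3).

Finally, the words $w$ of $F$ of length $m$ partition $\Phi[F]$ into
finitely many relatively clopen sets, and the set belonging to $w$ is a
condition below $p_w$. This gives the rest of (1).
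\qed

By CH we can fix a selective ultrafilter $U$ on $\om$. We use the
following standard consequence of selectivity (Grigorieff \cite{grig},
Mathias \cite{math}). If $A_t\in U$ for every finite increasing sequence
$t$ from $\om$, then there are $n_0<n_1<\cdots$ such that
$\{n_l:l<\om\}\in U$ and $n_l\in A_{(n_0,\dots,n_{l-1})}$ for every $l$.

\begin{lemma}\label{ramsey}
Let $B_n\su\Si$ be clopen for $n<\om$. There are a rich box $F$ and
$A\in U$ such that either $F\su B_n$ for all $n\in A$, or
$F\cap B_n=\emptyset$ for all $n\in A$.
\end{lemma}
\proof
Write $\mu$ for the product of the uniform probability measures, both on
$\Si$ and on each tail $\Si^{\geq m}=\prod_{k\geq m}\Si_k$. Passing to
complements if necessary, assume that $\lim_U\mu(B_n)\geq 1/2$. For a box
$F$ of finite length $m$ define
$$B_n^F=\{x\in\Si^{\geq m}:w\cat x\in B_n\mbox{ for all }w\in F\}
\quad\mbox{and}\quad\lambda(F)=\lim_U\mu(B_n^F).$$
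Each $B_n^F$ is clopen. Call $F$ \emph{alive} if $\lambda(F)>0$. The box
of length $0$ is alive.

For $v\in\prod_{m\leq k<l}\Si_k$, let $[v]\su\Si^{\geq m}$ be its cylinder
and let $F\cat v$ be the box $F\times\{v\}$. Then
\begin{equation}\label{avg}
\lim_U\mu(B_n^F\cap[v])=\mu([v])\,\lambda(F\cat v).
\end{equation}
So for each $l\geq m$, $\lambda(F)$ is the average of the numbers
$\lambda(F\cat v)$.

\bigskip\noindent{\bf Claim 1.} If $F$ is alive, then for $U$-almost all
$n$ there is an alive $F'$ extending $F$ such that $B_n^{F'}$ is the whole
tail.

\medskip
Let $W$ be the union of the cylinders $[v]$ with $\lambda(F\cat v)=0$.
Choose a finite union $W_0$ of such cylinders with
$\mu(W\sm W_0)<\lambda(F)/2$. By (\ref{avg}),
$\lim_U\mu(B_n^F\cap W_0)=0$, and so $\lim_U\mu(B_n^F\sm W)>0$. Thus for
$U$-almost all $n$ there is $x\in B_n^F\sm W$. Take an initial segment $v$
of $x$ with $[v]\su B_n^F$, and let $F'=F\cat v$. It is alive because
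$x\notin W$.

\bigskip\noindent{\bf Claim 2.} If $F$ is alive, $w$ is a word of $F$, and
$i,r<\om$, then some alive box extending $F$ meets $(w,i,r)$.

\medskip
We may assume $w\in F$. Let $\epsilon=\lambda(F)$. Choose $k$ greater than
$r$ and the length of $F$, with $i\in I_k$ and $k\epsilon/2\geq r$. By
averaging there is $v$ such that $E=F\cat v$ has length $k$ and
$\lambda(E)\geq\epsilon$. Let $u=w\cat v$, $i'=\bar u^{-1}(i)$ and
$L=L_{k,i'}$. Write $\Si^{\geq k}=L\times\Si'\times\Si^{\geq k+1}$, where
$\Si'$ is the product of the other factors of $\Si_k$. For $\si\in\Si'$
and $x\in\Si^{\geq k+1}$ let
$$L^n(\si,x)=\{\ga\in L:(\ga,\si,x)\in B_n^E\}.$$
By Fubini's theorem, the set of $(\si,x)$ with
$|L^n(\si,x)|\geq\epsilon|L|/2$ has measure at least
$\mu(B_n^E)-\epsilon/2$. The $U$-limit of these bounds is positive. As
$\Si'$ and $L$ are finite, there are $\si\in\Si'$ and $L^*\su L$ with
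$|L^*|\geq\epsilon|L|/2$ and
$$\lim_U\mu\{x:L^n(\si,x)=L^*\}>0.$$
Extend $E$ by the factor $L^*\times\{\si\}$. The new box is alive, and it
meets $(w,i,r)$ because $\|L^*\|\geq k\epsilon/2\geq r$. This proves
Claim 2.

\bigskip
We now attach alive boxes $F^t$ to the nodes $t$ of a tree of finite
increasing sequences, starting with the box of length $0$ at the empty
sequence. Given $F^t$, apply Claim 2 finitely often to get an alive
extension $E^t$ which meets $(w,i,r)$ for all $w\in F^t$ and
$i,r\leq|t|$. Let $A_t\in U$ be the set of $n$, greater than all entries
of $t$, for which the conclusion of Claim 1 holds for $E^t$. For
$n\in A_t$, put $t\cat n$ in the tree and let $F^{t\cat n}$ be the box
provided by Claim 1. For $t$ outside the tree let $A_t=\om$.

By selectivity the tree has a branch whose range $A$ is in $U$. The boxes
along this branch extend one another and their lengths are unbounded, so
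they determine a box $F$ of length $\om$. By construction $F$ is rich and
$F\su B_n$ for all $n\in A$.
\qed

Let $G$ be $\poset$-generic over $M$.

\begin{lemma}\label{pres}
$M[G]$ has the same cardinals and cofinalities as $M$. Every subset of
$\om$ in $M[G]$ includes a member of $U$ or is disjoint from one.
\end{lemma}
\proof
Given $p$ and $\dot f$, take the system from Lemma \ref{fusion}. By Lemma
\ref{limit}, $\Phi[\Si]$ forces the range of $\dot f$ to lie in a
countable set of $M$. So $\om_1$ is preserved. Since $|\poset|=\om_1$, all
cardinals and cofinalities are preserved.

If $\dot f$ names a function into $2$, let $B_n$ be the set of $s\in\Si$
such that some $p_{s\res m}$ forces $\dot f(n)=1$. This set is clopen,
since $\dot f(n)$ is decided as soon as $n\in I_m$. Take $F$ and $A$ from
Lemma \ref{ramsey}. Then $\Phi[F]\leq p$ forces $\dot f$ to be constant
on $A$.
\qed

We now define the model. A generic filter $H$ determines points
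$z_i^H\in 2^{\om_1}$, where $z_i^H(\be)=\epsilon$ iff for some $p\in H$
all $z\in p$ have $z_i(\be)=\epsilon$. The reals $d_i^H=z_i^H\res\om$ are
pairwise distinct by (P1). Put
$$D^H=\{d_i^H:i<\om\}\quad\mbox{and}\quad\oo^H=\{\ga H:\ga\in\Gamma\},$$
and for finite $a\su\om_1$ let $e_a^H$ be the function
$$e_a^H=\{(i,z_i^H):z_i^H\res a\neq 0\}.$$
For $\ga\in\Gamma$ the filter $\ga H$ is generic, $M[\ga H]=M[H]$, and
$z^{\ga H}_{\ga(i)}=z_i^H$. So $D^H$ and $\oo^H$ are unchanged when $H$ is
replaced by $\ga H$, while $e_a^{\ga H}=e_a^H\circ\ga^{-1}$. In particular
\begin{equation}\label{fix}
e_a^{\ga H}=e_a^H\quad\mbox{iff}\quad
\ga\mbox{ fixes }\dom(e_a^H)\mbox{ pointwise.}
\end{equation}
We drop the superscript when $H=G$. Formulas of the forcing language may
contain a predicate for $M$.

\begin{define}
A set $x\in M[G]$ has support $a$ iff it is definable in $M[G]$ from
$\oo$, $e_a$ and a parameter in $M$. The model $\nn$ consists of those $x$
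such that every element of the transitive closure of $\{x\}$ has a support.
\end{define}

If $a\su b$, then $e_a$ is definable from $e_b$ and $a$. So a set which is
definable from finitely many sets with supports has a support. Replacing
$e_a$ by $e_a^H$, for $H\in\oo$, does not change which sets have support
$a$. By the reflection theorem, the relation ``$x$ has support $a$'' is
therefore definable from $\oo$ alone. The usual argument for HOD (Jech
\cite[Chapter 13]{jechset}) now shows that $\nn$ is a transitive model of
ZF with $M\su\nn\su M[G]$. Any subset of $\nn$ which has a support belongs
to $\nn$.

Each $e_a$ is in $\nn$. Each $d_i$ is either $0$ or of the form
$e_{\{k\}}(i)\res\om$ for some $k<\om$, so $d_i\in\nn$. Since $D$ is
definable from $\oo$, we have $D\in\nn$.

\begin{lemma}\label{unctbl}
$D$ is uncountable in $\nn$.
\end{lemma}
\proof
Otherwise some condition $p$ forces that a certain formula, with
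parameters $\oo$, $e_a$ and $v\in M$, defines a one-one map
$f:D\to\om$. Extending $p$ and using (P2), we may assume that
$a\su\al(p)$, that $z_i\res a=0$ on $p$ for some fixed $i$, and that $p$
forces $f(d_i)=n$ for some fixed $n$.

Apply Lemma \ref{step} with $r=2$ to get $q$, $K$ and $L$. Choose
$j\in K\sm\{i\}$ and $\ga\in L$ with $\ga(j)=i$. Let $H$ be generic with
$q\in H$. Both $H$ and $\ga H$ contain $p$. As $z^H_l\res a=0$ for all
$l\in K$, (\ref{fix}) shows that the formula defines the same function $f$
for these two filters. Hence
$$f(d_i^H)=n=f(d_i^{\ga H})=f(d_j^H),$$
a contradiction.
\qed

The next lemma is where transitivity is combined with the partition
theorem.

\begin{lemma}\label{key}
If $X\in\nn$ and $X\su D$, then $X$ or $D\sm X$ is countable in $\nn$.
\end{lemma}
\proof
Write $X=\{x\in D:\varphi(x,v,\oo,e_a)\}$ with $v\in M$. Let $\dot X$ be a
name such that for every generic $H$
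$$\dot X^H=\{i<\om:M[H]\models\varphi(d_i^H,v,\oo^H,e_a^H)\}.$$
By (\ref{fix}),
\begin{equation}\label{equi}
\dot X^{\pi H}=\pi(\dot X^H)\quad\mbox{whenever }\pi\in\Gamma
\mbox{ fixes }\dom(e_a^H)\mbox{ pointwise.}
\end{equation}
We show that for every $p$ there are $q\leq p$ and $\al<\om_1$ such that
$q$ forces $\{i:z_i(\al)=0\}$ to be included in $\dot X$ or disjoint from
it. This suffices. Such a $q$ will then belong to $G$, and so one of $X$
and $D\sm X$ is a subset of
$$\{d_i:z_i(\al)=1\}=\{e_{\{\al\}}(i)\res\om:i\in\dom(e_{\{\al\}})\},$$
which is countable in $\nn$.

We may assume $a\su\al(p)$. Apply Lemma \ref{fusion} to $p$, $a$ and the
characteristic function of $\dot X$. Each $p_w$ with $w$ of length $n+1$
decides whether $\rho_n\in\dot X$. Let
$$B_n=\{s\in\Si:p_{s\res(n+1)}\mbox{ forces }\rho_n\in\dot X\},$$
and take $F$ and $A$ from Lemma \ref{ramsey}. Replacing $\varphi$ by its
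negation if necessary, assume that $F\su B_n$ for all $n\in A$. Let
$$Y=\bigcup_{n\in A}T_n,$$
and let $q\su Z_{\al+1}$ be the condition from Lemma \ref{limit}(2). It
forces that $Y=\{i:z_i(\al)=0\}$. We claim that it forces $Y\su\dot X$.

Let $H$ be generic with $q\in H$, and let $n\in A$ and $j\in T_n$. Choose
$k>n$ with $j\in I_k$, and a word $w$ of $F$ of length $k$ with
$p_w\in H$. Since $\bar w^{-1}(j)\in T_n\cap I_k$, there is a chain
$$\rho_n=j_{n+1},\ j_{n+2},\ \dots,\ j_k=\bar w^{-1}(j)$$
of elements of $T_n$ with $j_{l+1}\in K_{l,j_l}$ for $n<l<k$. For each
such $l$, replace the component of $w_l$ in $L_{l,j_l}$ by an element of
$L_{l,j_l}$ which sends $j_{l+1}$ to $j_l$. This is possible by
transitivity. Call the resulting word $u$; it need not be a word of $F$.

The first $n+1$ letters of $u$ are those of $w$, and they fix $\rho_n$.
Therefore $\bar u(j_k)=\rho_n$. Moreover $\bar u$ and $\bar w$ agree
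outside $T_n$. So $\pi=\bar u\bar w^{-1}$ moves only points of $T_n$, and
$\pi(j)=\rho_n$. By (\ref{zero}) and $a\su a_n$, the set $T_n$ is disjoint
from $\dom(e_a^H)$, so (\ref{equi}) applies to $\pi$.

The filter $\pi H$ contains $\pi p_w=p_u$, and $p_u\leq p_{w\res(n+1)}$.
The latter condition forces $\rho_n\in\dot X$, because $F\su B_n$. Hence
$$\pi(j)=\rho_n\in\dot X^{\pi H}=\pi(\dot X^H),$$
and so $j\in\dot X^H$.
\qed

By Lemmas \ref{unctbl} and \ref{key}, $D$ is quasi-amorphous in $\nn$. It
is $F_{\si\de}$ there by Theorem \ref{thmzf}.

\begin{lemma}\label{bpi}
BPI holds in $\nn$.
\end{lemma}
\proof
Let $B\in\nn$ be a nontrivial Boolean algebra, defined by a formula from
$\oo$, $e_a$ and $v\in M$. Choose a name $\dot W$ which is forced to be an
ultrafilter on the object defined by this formula, whenever that object is
a nontrivial Boolean algebra. Let
$$S=\dom(e_a)\quad\mbox{and}\quad\oo_a=\{H\in\oo:e_a^H=e_a\}.$$
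For every $H\in\oo_a$ the formula defines the same algebra $B$, so
$\dot W^H$ is an ultrafilter on $B$.

For $H\in\oo_a$ and $m<\om$, there is a unique filter $H_m$ of the form
$\ga H$, with $\ga$ moving only points of $m\sm S$, such that the sequence
$(d_i^{H_m}:i\in m\sm S)$ is lexicographically increasing. By (\ref{fix}),
$H_m\in\oo_a$. Also by (\ref{fix}), any two members $H,H'$ of $\oo_a$
differ by a finite permutation of $\om\sm S$, so $H_m=H'_m$ for all large
$m$. Therefore
$$W^*=\{b\in B:\exists A\in U\;\forall m\in A\;\;b\in\dot W^{H_m}\}$$
does not depend on the choice of $H\in\oo_a$. It follows that $W^*$ has
support $a$, and so $W^*\in\nn$. It is a proper filter on $B$, and it is
an ultrafilter by Lemma \ref{pres}.
\qed

\begin{lemma}
In $\nn$ every infinite set has a countably infinite subset.
\end{lemma}
\proof
Let $X\in\nn$ be infinite. For finite $b\su\om_1$ let $X_b$ be the set of
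elements of $X$ with support $b$. The map $b\mapsto X_b$ is definable from
$X$ and $\oo$, so it is in $\nn$.

By reflection there is a class function, definable from $\oo$ and $e_b$,
which maps $M$ onto the sets with support $b$. So $X_b$ is covered by the
image of a set that is well-orderable in $M$, and the induced well-ordering
of $X_b$ is in $\nn$. If some $X_b$ is infinite, we are done. Otherwise
$X$ is a well-ordered union of finite sets in $\nn$. BPI implies that $X$
can be linearly ordered (Jech \cite[Section 2.3]{jechac}), and then $X$
can be well-ordered.
\qed

This completes the proof of Theorem \ref{thmmain}.

\section{Proof of Theorem \ref{thmfive}}

Let $M_1$ be the basic Cohen model over a countable transitive model of
ZFC (Jech \cite[Section 5.3]{jechac}). It is the symmetric extension given
by finite partial functions from $\om\times\om$ to $2$, permutations of
the first coordinate, and finite supports. In $M_1$ the set
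$C=\{c_k:k<\om\}$ of added reals is infinite and Dedekind finite. The
following property of $C$ is a standard use of supports.

\begin{lemma}\label{cohen}
If $R\in M_1$ is a partial function from $\om\times C$ to $C$, then there
is a finite $E\su C$ such that $R(n,x)\in E\cup\{x\}$ whenever $R(n,x)$ is
defined.
\end{lemma}
\proof
Let $e\su\om$ be a finite support for a name $\dot R$ of $R$, and put
$E=\{c_k:k\in e\}$. Suppose $p$ forces that $\dot R$ is a function and
$\dot R(n,\dot c_k)=\dot c_l$, where $l\notin e\cup\{k\}$. Choose
$l'\notin e\cup\{k,l\}$ not mentioned by $p$, and let $\pi$ swap $l$ and
$l'$. Then $\pi p$ is compatible with $p$ and forces
$\dot R(n,\dot c_k)=\dot c_{l'}$, which is impossible.
\qed

We use the following result of Miller \cite[Theorem 1.4 and its
proof]{ded}. Suppose that $C\su 2^\om$ is infinite and Dedekind finite in
a countable transitive model $M_1$ of ZF. Then there are a poset
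$\mathbb Q$ which is $\si$-centered in $M_1$, a $\mathbb Q$-generic
extension $M_1[G]$, and a symmetric submodel of $M_1[G]$ in which $C$ is
$F_{\si\de}$. It is enough to show that our set $C$ is $\Delta_5$ in
$M_1[G]$.

In $M_1$ write ${\mathbb Q}=\bigcup_nQ_n$ with each $Q_n$ centered.
Suppose $p\in G$ forces that $\dot f$ maps $C$ onto $C\cup\{*\}$. For
$x,y\in C$ put $R(n,x)=y$ iff some $q\leq p$ in $Q_n$ forces
$\dot f(\check x)=\check y$. Since $Q_n$ is centered, $R$ is a partial
function. Take $E$ from Lemma \ref{cohen}. Then $f=\dot f^G$ satisfies
$f(x)\in E\cup\{x,*\}$ for every $x\in C$. As $f$ is onto, it must fix
every point of $C\sm E$. Hence it maps the finite set $E$ onto
$E\cup\{*\}$, a contradiction. This proves the first assertion.

\bigskip
For the second, work in ZF and let $D$ be density-Dedekind. If $X$ is
nowhere dense, then $X\cap D$ differs finitely from $V\cap D$ for some open
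$V$. Since $D$ is dense, $V$ must be empty, so $X\cap D$ is finite. Every
countably infinite subset of $2^\om$ includes an infinite convergent
sequence, which is nowhere dense. Thus $D$ is Dedekind finite.

Let $Q$ be the countable group of eventually zero elements of $2^\om$,
under addition modulo $2$, and let
$$\jj=\{X\su 2^\om:(X+q)\cap D\mbox{ is finite for all }q\in Q\}.$$
This ideal is invariant under $Q$. It contains all nowhere dense sets and
no nonempty open set. It is closed under countable unions, because a
countable union of finite subsets of $D$ is countable and hence finite.

If a set differs from an open set by a member of $\jj$, then the open set
can be taken to be regular, and it is then unique. So the sets of this
kind are closed under complements and, without any use of choice, under
countable unions. (The same device appears in Miller \cite{long}.) They
therefore include all Borel sets.

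Suppose $D$ is Borel, and take an open $V$ with $D\triangle V\in\jj$. As
$D$ is infinite, $V$ is nonempty. The set $(V\sm D)+Q$ is in $\jj$, so
some $x\in V$ lies outside it. Then $(x+Q)\cap V$ is a countably infinite
subset of $D$, a contradiction.
\qed

\end{document}
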